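\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{Limit theorems in the mushroom billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the time integrals of every H\"older observable on the chaotic component of a Bunimovich mushroom, provided the stem is long enough and its length avoids a countable set. The law is always Gaussian and the normalization is explicit. It is $\sqrt{t\log t}$ if the observable has nonzero mean on one of the families of periodic orbits trapped in the chaotic component. Otherwise it is given by a weighted Brjuno series of the rotation number of the boundary of the integrable island. In particular, when the hat contains no such family, the island destroys the usual central limit theorem exactly when this rotation number is not a Brjuno number.
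\end{abstract}

\section*{Introduction}

In a typical Hamiltonian system regular and chaotic motions coexist, and a chaotic trajectory that approaches an integrable island can stick to it for a very long time. One would like to know what this does to the fluctuations of time averages. The mushroom billiards of Bunimovich \cite{Bun} are the standard model for such questions, since their phase space consists of one island and one ergodic component. Altmann, Motter and Kantz \cite{AMK} observed that the chaotic component contains families of marginally unstable periodic orbits, which produce a $t^{-2}$ tail for the time spent in the hat. Dettmann and Georgiou \cite{DG} related these families to the continued fraction of the rotation number $\rho$ of the boundary of the island, and showed that they can be absent. Dettmann \cite{Det} then studied trapping by the boundary itself, when they are absent and $\rho$ has bounded partial quotients. The analytic part of these works concerns a single long visit. A limit theorem requires control of the dependence between visits, and we know of no such theorem for mushrooms in the literature.

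In this paper we determine the limit law of every H\"older observable (Theorems~\ref{thm1} and~\ref{thm2}). The variance is a sum of explicit contributions, one for the stem and one for each of a sequence of fractions close to $\rho$. Some of these fractions correspond to periodic orbits inside the island. A chaotic trajectory can imitate them only for a limited time, and this leads to normalizations strictly between $\sqrt t$ and $\sqrt{t\log t}$. In the simplest case the threshold is the Brjuno condition (Corollary~\ref{cor}).

Our approach comes from the work of B\'alint and Gou\"ezel on the stadium \cite{BG}. They pass to a first return map which mixes exponentially fast, and on which the observable just fails to be square integrable. Its large values come in clusters, described by a multiplicative Markov chain, and the clusters multiply the variance by a computable factor. The normalization $\sqrt{t\log t}$ has since been established for the infinite horizon Lorentz gas \cite{SV} and for billiards with cusps \cite{BCD}; see \cite{LMM} for a recent unified account of the functional versions. In these tables the anomaly is due to finitely many singular objects. In a mushroom it may be due to infinitely many, accumulating on the island.

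The abstract theorem of \cite{BG} cannot be quoted here. The tails need not be regularly varying, and unstable curves can be tangent to the singularities created by the ends of the neck, which the usual criteria for hyperbolic billiards exclude. We therefore prove the mixing estimate that we need. Its ingredients are standard pairs \cite{CM}, a growth lemma with a fractional exponent as in \cite{CZ}, two seminorms modelled on \cite{DL}, and the proof of Harris' theorem given in \cite{HM}. The limit law is then obtained by Bernstein's blocks, as in \cite{BCD}. Our treatment of the tangencies uses the strong expansion produced by a long stem. We do not treat short stems, nor countably many stem lengths for which two periodic families might be connected by an orbit.

The first section contains the statements. The second describes the induced map, its arithmetic and its growth lemma. In the third we prove that this map mixes exponentially fast and derive an abstract limit theorem. Section~4 estimates the correlations between long visits, and Section~5 completes the proofs. A technical lemma is proved in the appendix.

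\section{Results}

Let $0<r<1$ and $h>0$. The table $Q$ is the union of the \emph{hat} $\{x^2+y^2\le1,\ y\ge0\}$ and the \emph{stem} $[-r,r]\times[-h,0]$. They meet along the \emph{neck}. Let $\Phi^t$ be the unit speed billiard flow, and write velocities as $(\sin\psi,\cos\psi)$. The chaotic component $\cM$ consists of the trajectories that visit the stem. Let $\nu$ be the normalized restriction to $\cM$ of the Liouville measure $dx\,dy\,d\psi$. Before normalization,
\[
|\cM|=4\pi rh+2\pi\bigl(\arcsin r+r\sqrt{1-r^2}\bigr).
\]

Reflecting in the $x$-axis unfolds the hat to the unit disc. A chord is given by its direction $\psi$ and its angular momentum $\ell$. It is followed by the chord
\[
(\psi+\pi\alpha-\pi,\ \ell),\qquad \alpha=\tfrac2\pi\arcsin\ell,
\]
and it crosses the neck if and only if $|\ell|<r|\cos\psi|$. The island is $\{|\ell|>r\}$, and its boundary has rotation number $\rho=\frac2\pi\arcsin r$. Put
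\[
w(\alpha)=\frac2\pi\arccos\frac{\sin(\pi\alpha/2)}{r}\quad(0\le\alpha\le\rho),\qquad w(\alpha)=0\quad(\alpha\ge\rho).
\]
The chords crossing the neck are those with $|\psi|<\frac\pi2w(|\alpha|)$ modulo $\pi$.

Let $p/q\in(0,1)$ be in lowest terms. We call it \emph{resonant} if $p/q\le\rho$ and $qw(p/q)<1$. We call it \emph{almost resonant} if it is a convergent of $\rho$ and $p/q>\rho$, and we then write $q^+$ for the denominator of the next convergent. In both cases the chords with
\begin{equation}\label{gap}
\alpha=p/q,\qquad \tfrac\pi2w(p/q)<\pm\psi<\tfrac\pi q-\tfrac\pi2w(p/q)
\end{equation}
belong to periodic orbits that never leave the hat. Resonant fractions give the families of \cite{AMK}. Almost resonant ones give families inside the island.

Let $f:Q\times S^1\to\mathbb R$ be H\"older continuous on the hat and on the stem; it may jump across the neck. Let $I^\pm_{p/q}$ be its means on the two families \eqref{gap}, with respect to time and to $d\psi$. Let $I_0$ be its mean over the stem with the two horizontal velocities. With $n_r=\lfloor1/r\rfloor+1$, set
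\begin{equation}\label{b}
b=\frac1{2r}\left(\frac{n_r+2}{n_r+1}\log(1+2r)+\frac{\log(2n_rr-1)}{n_r(n_r+1)}\right).
\end{equation}
We will see that $0<b<1$. Define
\begin{align*}
a_0&=\frac{1+b}{1-b}\cdot\frac{8rh^2I_0^2}{|\cM|},\\
a_{p/q}&=\frac{\epsilon_{p/q}\,\pi^2}{|\cM|}\cdot\frac{(1-qw(p/q))^2}{q}\,\cos^3\!\Bigl(\frac{\pi p}{2q}\Bigr)\Bigl((I^+_{p/q})^2+(I^-_{p/q})^2\Bigr),
\end{align*}
where $\epsilon_{p/q}=2$ if $p/q<\rho$ and $\epsilon_{p/q}=1$ otherwise. Finally, for $t\ge1$, let
\[
a=a_0+\sum_{\text{resonant}}a_{p/q},\qquad
V(t)=a\log t+\sum_{\text{almost resonant}}a_{p/q}\log\min\bigl(t,(q^+)^2\bigr).
\]
All these fractions satisfy $|\rho-p/q|=O(q^{-2})$. Their denominators therefore grow exponentially, and the series converge.

\begin{thm}\label{thm1}
For every $r\in(0,1)$ there exist $h_0>0$ and a countable set $\cH$, empty if no fraction is resonant, with the following property. Let $h\ge h_0$, $h\notin\cH$, and $\int f\,d\nu=0$. If $V$ is unbounded, then, in distribution with respect to $\nu$,
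\[
\frac{\int_0^tf\circ\Phi^s\,ds}{\sqrt{t\,V(t)}}\to\cN(0,1).
\]
\end{thm}

If $a>0$, then $V(t)\sim a\log t$. As $r\to1$, $b$ tends to $\frac34\log3$, and $\frac{1+b}{1-b}$ tends to the factor $\frac{4+3\log3}{4-3\log3}$ found in \cite{BG}. The remaining observables obey the usual theorem.

\begin{thm}\label{thm2}
Let $h\ge h_0$ and $\int f\,d\nu=0$. If $V$ is bounded, there exists $\sigma^2\ge0$ such that
\[
\frac1{\sqrt t}\int_0^tf\circ\Phi^s\,ds\to\cN(0,\sigma^2).
\]
\end{thm}

Let $q_n$ be the denominators of the convergents of $\rho$. An irrational $\rho$ is a \emph{Brjuno number} if $\sum q_n^{-1}\log q_{n+1}<\infty$.

\begin{cor}\label{cor}
Assume that no fraction is resonant and $h\ge h_0$. Assume that $\int f\,d\nu=I_0=0$, and that the mean $I_*$ of $f$ on the boundary of the island is nonzero. Then the usual central limit theorem holds for $f$ if and only if $\rho$ is a Brjuno number. When it is not, Theorem~\ref{thm1} applies with
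\[
V(t)\sim\frac{4\pi^2(1-r^2)^{3/2}I_*^2}{|\cM|}\sum_n\frac{\log\min(\sqrt t,q_{n+1})}{q_n}=o(\log t).
\]
\end{cor}

\begin{proof}
A rational $\rho$ would be resonant, so $\rho$ is irrational. A convergent below $\rho$ satisfies $w(p_n/q_n)\ge1/q_n$. Since $w(\alpha)^2\asymp\rho-\alpha$, this forces $q_{n+1}=O(q_n)$, and these convergents contribute a bounded amount to the series. For the other convergents, the families \eqref{gap} equidistribute towards the boundary of the island, so $I^\pm_{p/q}\to I_*$. Now apply the two theorems.
\end{proof}

One may take $f=(\ell^2-\mathrm{const})1_{\rm hat}$ in the corollary.

\begin{rmq}
Both alternatives occur. Following \cite{DG}, take $\rho=[0;4,d_1,1,d_2,1,\dots]$ with arbitrary $d_i\ge1$. Then $\rho-p/q>1/(3q^2)$ whenever $0<p/q<\rho$. Moreover $w(\alpha)^2\ge\frac4\pi\cot(\frac{\pi\rho}2)(\rho-\alpha)\ge3(\rho-\alpha)$. Hence no fraction is resonant, and the growth of the $d_i$ decides whether $\rho$ is a Brjuno number.
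\end{rmq}

We fix $r$ and take $h$ large in terms of $r$. Up to the end of Paragraph~\ref{loss}, and in the appendix, the constants $C$, $c$ and those implicit in $O$ and $\asymp$ depend on $r$ only, while $C_h$ may also depend on $h$. Elsewhere all constants may depend on $h$ and $f$. We take the H\"older exponent $\kappa$ of $f$ to be at most $1/4$.

\section{Background material on the mushroom billiard}

\subsection{The induced map}

The upward crossings of the neck form the section
\[
X=\{(\psi,\ell):|\psi|<\pi/2,\ |\ell|<r\cos\psi\},
\]
the abscissa of the crossing being $x=\ell/\cos\psi$. The first return map $T$ preserves $d\mu=d\psi\,d\ell/(4r)$. The return time $\tau$ has mean $\bar\tau=|\cM|/(4r)$.

Let $k\ge1$ be the least integer with $|\ell|<r|\cos(\psi+k\pi\alpha)|$. It counts the collisions with the arc. Define the \emph{exit angle} $\psi'$, the abscissa $x'$ in the unfolded stem, and integers $j,m$ by
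\[
\psi'=\psi+k\pi\alpha-j\pi\in(-\tfrac\pi2,\tfrac\pi2),\qquad
x'=\frac{\ell}{\cos\psi'}+2h\tan\psi',\qquad|x'-2mr|<r.
\]
Then $|m|$ counts the collisions with the sides of the stem, and
\begin{equation}\label{T}
T(\psi,\ell)=(-1)^{k+j+m}\bigl(\psi',\ \ell+u_m(\psi')\bigr),\qquad u_m(\psi)=2h\sin\psi-2mr\cos\psi.
\end{equation}
We call $s=(k,j,m)$ the \emph{symbol} of the point. The exit angle lies in the interval $\{|2h\tan\psi-2mr|\le2\}$, on which
\begin{equation}\label{um}
|u_m''|\le2,\qquad u_m'''=-u_m',\qquad u_m'\ge\frac h{\cos\psi},\qquad u_m'\asymp\frac h{\cos\psi}\asymp h+|m|.
\end{equation}

The map $T$ commutes with $(\psi,\ell)\mapsto(-\psi,-\ell)$. Following a point to its exit from the hat and reversing its velocity defines an involution $R$ of $X$. It preserves $\mu$, $k$ and $|\ell|$, and satisfies $RTR=T^{-1}$ and $|m|\circ R=|m|\circ T^{-1}$. We refer to this as \emph{time reversal}.

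\begin{lem}\label{coding}
Two points with the same symbols at times $-n,\dots,n$ are at distance $O(3^{-n})$.
\end{lem}

\begin{proof}
By the mean value theorem, their difference $(\Delta\psi,\Delta\ell)$ is multiplied at each step by $\pm\left(\begin{smallmatrix}1&S\\D&1+DS\end{smallmatrix}\right)$ with $S,D\ge2$. Such a matrix preserves the cone $\Delta\psi\,\Delta\ell\ge0$ and multiplies $|\Delta\psi|+|\Delta\ell|$ by at least $3$ there. Its inverse does the same on the opposite cone.
\end{proof}

\subsection{Visits to the hat}

By symmetry we take $\alpha\ge0$. On $[0,\rho]$ we have $w'=-\chi(\ell)$, where
\[
\chi(\ell)=\sqrt{(1-\ell^2)/(r^2-\ell^2)}.
\]
The function $\log\chi$ is a power series in $\ell^2$ with positive coefficients. Hence $\chi''\ge c$, and $w$ is concave on $[0,\rho]$. Also $w^2$ is Lipschitz, and $w^2\asymp\rho-\alpha$ on $[0,\rho]$.

For $\alpha\in[0,\rho)$, let $(q,p)$ be the first pair of integers in lexicographic order with $q\ge1$ and $|q\alpha-p|<w(\alpha)$. It is coprime. We say that $\alpha$ belongs to the \emph{zone} of $p/q$, and write $\eta=\alpha-p/q$. A point of $X$ belongs to the zone of its $|\alpha|$. Let $\cF$ be the set of fractions with a nonempty zone.

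\begin{lem}\label{zones}
On the zone of $p/q$ we have $qw\le1$ and $|\eta|<q^{-2}$. The set $\cF$ contains $O(1)$ fractions with denominator in any interval $[q,2q]$. The zone of $p/q$ is a union of $O(\log2q)$ intervals. If $q\ge2$, it contains every $\alpha$ with
\begin{equation}\label{inzone}
q|\eta|<w(\alpha)\le1/q-q|\eta|.
\end{equation}
\end{lem}

\begin{proof}
The points $0,\alpha,\dots,(q-1)\alpha$ of $\mathbb R/\Z$ are $w$-separated. So $qw\le1$, whence $|\eta|<q^{-2}$ and $|\rho-p/q|\le Cq^{-2}$. Distinct fractions with denominators in $[q,2q]$ are $(2q)^{-2}$ apart, which gives the second claim. By concavity, $\{\alpha\in[0,\rho):|q\alpha-p|<w(\alpha)\}$ is an interval. The zone is obtained by removing from it the intervals of the $O(\log2q)$ earlier elements of $\cF$. Finally, for $q'<q$, the distance from $q'\alpha$ to $\Z$ is at least $1/q-q|\eta|$.
\end{proof}

For fixed $\ell$, the variable $\psi/\pi$ moves by the rotation $\alpha$ of $\mathbb R/\Z$, and $k$ is its return time to a window of length $w$. Let $y\in(0,w)$ be the position in the window, measured from the left end if $\eta>0$ and from the right end if $\eta<0$. The next lemma is a form of Slater's three gap theorem \cite{Sla}.

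\begin{lem}\label{visits}
Let $\eta\ne0$. If $y+q|\eta|<w$, then $k=q$. Otherwise we call the visit \emph{long}. Then $k$ is the integer such that $kp\equiv-\operatorname{sign}\eta\pmod q$ and
\[
1/q<y+k|\eta|\le1/q+q|\eta|,
\]
and the exit position is $y+k|\eta|-1/q$.
\end{lem}

\begin{proof}
Say $\eta>0$. There is no return before time $q$, by minimality. At time $i$ the position is $y+i\eta+ip/q$, which settles the first case. In the second case, modulo $1/q$ the position is $y+i\eta$. For $i\ge q$ this stays outside $(0,w)$ until it exceeds $1/q$. During the next $q$ steps it belongs to $1/q+(0,w)$, and the true position is in the window exactly when $ip\equiv-1$.
\end{proof}

Thus $q\le k\le3/(q|\eta|)$ for every visit. For fixed $\ell$, the return time is constant on each of at most three intervals. The long visits fill a $\psi$-interval of length $\pi q|\eta|$, and they satisfy
\begin{equation}\label{k}
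k=\frac{1/q-w}{|\eta|}+O(q),\qquad k\asymp q\,\frac{|\eta|+q^{-2}-w^2}{|\eta|}.
\end{equation}
We record three consequences.

First, in the zone of $p/q$ the values of $\ell$ for which $k\ge K$ is possible have measure $O(1/(qK))$. Since $\int k\,d\psi\le\pi$ for each $\ell$ by Kac's formula,
\begin{equation}\label{tail}
\mu(k\ge K,\ \text{zone of }p/q)\le\frac C{qK^2}.
\end{equation}
Both bounds can be summed over $\cF$.

Second, if $qw(p/q)\ge1$, then $q^{-2}-w^2\le C|\eta|$, so $k\le Cq$ on the zone.

Third, this applies to $0/1$, whose zone contains all small $\ell$. Hence $k$ is bounded when $\cos\psi$ is small. As $|\ell|<\cos\psi$, we get $\cos\psi'\le C\cos\psi$ on all of $X$. By time reversal,
\begin{equation}\label{A}
A:=\cos\psi/\cos\psi'\asymp1.
\end{equation}

The ratio $A$ compares the durations of two consecutive visits to the stem. Its mean plays the role of the constant $\frac34\log3$ of \cite{BG}.

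\begin{lem}\label{mult}
As $\psi\to\pm\pi/2$, $A$ tends to a function $A_0(\pm x)$, locally uniformly for $x$ outside a finite set. Moreover $\frac1{2r}\int_{-r}^rA_0=b<1$.
\end{lem}

\begin{proof}
If $\psi=\pi/2-\eps$, then $\cos(\psi+k\pi\alpha)=\eps(1-2kx)+O(\eps^3)$ for bounded $k$. Put $z=1/x$. In the limit, $k$ is the first return time of $z\mapsto z-2$ to $\{|z|>1/r\}$, and $A_0=|z|/|z-2k|$. So
\[
\int_{-r}^rA_0\,dx=\int_{|z|>1/r}\frac{dz}{|z|\,|z-2k|}.
\]
The return map preserves $dz$, and $\int_{|z|>1/r}z^{-2}dz=2r$. Since $A_0$ is not constant, the Cauchy--Schwarz inequality shows that the integral is less than $2r$.

We have $k=1$ outside $(1/r,1/r+2)$, and this part contributes $\log(1+2r)$. On $(1/r,2n_r-1/r)$ we have $k=n_r$, and the contribution is $\frac1{n_r}\log(2n_rr-1)$. On the remaining interval $k=n_r+1$, and the contribution is $\frac1{n_r+1}\log\frac{1+2r}{2n_rr-1}$. This gives \eqref{b}.
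\end{proof}

\subsection{Admissible curves}

A curve $W\subset X$ is \emph{admissible} if it is the graph $\psi=g(\ell)$ of a $C^3$ function on an open interval $P$, with
\[
|g'|\le h^{-1}\cos g,\qquad|g''|,\ |g'''|\le h^{-1}.
\]
We write $|W|=|P|\le2$ and integrate along $W$ with respect to $d\ell$. Along $W$, $\log\cos\psi$ is $h^{-1}$-Lipschitz, so $|W|\le C\cos\psi$. The curve is \emph{full} if $x$ runs over all of $(-r,r)$. In that case $|W|\ge2re^{-2/h}\cos\psi$ at each of its points. For two curves above the same interval, let
\[
d(W,\tilde W)=\sup|g-\tilde g|+\sup|g'-\tilde g'|.
\]

The $i$-th chord passes through an end of the neck when one of the functions
\[
\Theta_i^\pm(\ell)=g(\ell)+2i\arcsin\ell\pm\arcsin(\ell/r)
\]
takes a value in $\pi/2+\pi\Z$. These functions may have critical points, which are the source of the tangencies mentioned in the introduction.

\begin{lem}\label{theta}
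Each $\Theta_i^\pm$ has at most two critical points. For every $z$ and $\eps>0$, the set $\{|\Theta_i^\pm-z|\le\eps\}$ has length $O(\eps^{1/3})$.
\end{lem}

\begin{proof}
We have $\sqrt{1-\ell^2}\,(\Theta_i^\pm)'=2i+g'\sqrt{1-\ell^2}\pm\chi$. The second derivative of the right side has modulus at least $c-C/h\ge c/2$. So the right side has at most two zeros, and its modulus is below $\eps^{2/3}$ on a set of length $O(\eps^{1/3})$. The complement consists of at most three intervals, on which $|(\Theta_i^\pm)'|\ge\eps^{2/3}$.
\end{proof}

\begin{lem}\label{pieces}
Let $P_i$ be the maximal intervals on which $k$ is constant along $W$, and $k_i$ the corresponding values. Each value $k$ is taken on $O(\log^22k)$ of them, and
\[
\sum_i(|P_i|/k_i)^{1/2}\le C|W|^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume $\ell\ge0$. By Lemma~\ref{visits}, on one side of $p/q$ in its zone, a level set of $k$ is described by a bounded number of inequalities between functions $\Theta^\pm_i$ and constants. By Lemmas~\ref{zones} and~\ref{theta}, it is a union of $O(\log2q)$ intervals. Only the $O(\log2k)$ zones with $q\le k$ can contribute, whence the first claim.

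Fix a zone $Z$ and an interval $B=\{2^{-n-1}\le\pm\eta<2^{-n}\}$. Since $w^2$ is Lipschitz, \eqref{k} shows that the return times of the long visits in $Z\cap B$ are comparable to each other. They are at least $q$ and lie in one residue class modulo $q$. Hence the sum of $1/k_i$ over the $P_i$ meeting $Z\cap B$ is $O(q^{-1}\log2q)$. By the Cauchy--Schwarz inequality,
\[
\sum_i\bigl(|P_i\cap Z\cap B|/k_i\bigr)^{1/2}\le C(q^{-1}\log2q)^{1/2}\,|P\cap B|^{1/2}.
\]
We have $\sum_B|P\cap B|^{1/2}\le C|P|^{1/2}$, and $(q^{-1}\log2q)^{1/2}$ is summable over $\cF$. We conclude by subadditivity of the square root.
\end{proof}

Let $P'$ be a maximal interval on which the symbol is constant along $W$. Its image $W'$ is called a \emph{component} of $TW$. On $P'$ we write $\psi'=\Psi(\ell)$ and $\phi(\ell)=\ell+u_m(\Psi(\ell))$, and we set $\Lambda=k(h+|m|)$.

\begin{lem}\label{image}
\begin{enumerate}
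\item Components are admissible, and $\phi'\ge hk$, $\phi'\asymp\Lambda$, $|\phi''|\le C\phi'^2/h$.
\item Along each $P_i$, $dx'/d\psi'\ge h$. All components coming from $P_i$, except at most two, are full.
\item Let $d=d(W,\tilde W)$. Take points of $W$ and $\tilde W$, above $\ell$ and $\tilde\ell$, with the same symbol and with $\phi(\ell)=\tilde\phi(\tilde\ell)$. At their images, the values and the slopes of the two components differ by $O(d/(hk))$. Moreover $\phi'(\ell)/\tilde\phi'(\tilde\ell)=1+O(d/k)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $k\le\Psi'\le Ck$ and $|\Psi''|,|\Psi'''|\le Ck$. With \eqref{um}, this gives the bounds on $\phi$. The inverse $\Psi^{-1}$ is increasing, and its first three derivatives are $O(1)$. Up to the sign in \eqref{T}, $W'$ is the graph of the inverse of $\Psi^{-1}+u_m$. The derivative $D$ of the latter function is at least $h/\cos\psi'$, and its next two derivatives are $O(1)$ and $O(D)$. So the inverse has slope at most $h^{-1}\cos\psi'$, and its next two derivatives are $O(h^{-3})$. This proves (1).

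Differentiating $x'$ gives $dx'/d\psi'\ge(2h-1)/\cos^2\psi'$, which implies (2).

In (3), the mean value theorem gives $\Delta\ell=-D\Delta\psi'$ and $|\Delta\psi'-S\Delta\ell|\le d$, for some $D\ge h$ and $S\ge k$. Thus $|\Delta\psi'|\le d/(hk)$ and $|\Delta\ell|\le d/k$. It follows that $\Psi'$ changes by $O(d)$ and $u_m'$ by $O(d/(hk))$. The slope of the image is $(1/\Psi'+u_m')^{-1}$, and $\phi'=1+u_m'\Psi'$. The claims follow.
\end{proof}

Since $|W'|\ge hk|P'|$, Lemma~\ref{pieces} gives
\begin{equation}\label{nonfull}
\sum_{W'\text{ not full}}|P'|\,|W'|^{-1/2}\le Ch^{-1/2}|W|^{1/2}.
\end{equation}
For a full component, $\Lambda^{-1}\le C\int_{P'}d\ell/\cos\psi'$, and these integrals add up to $O(1)$ by \eqref{A}. Counting the other components by Lemma~\ref{pieces}, we get
\begin{equation}\label{count}
\sum_{W'}\Lambda^{-1}k^{-\beta}\le C(\beta)\qquad\text{for every }\beta>0.
\end{equation}

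\subsection{The growth lemma}

A \emph{standard pair} $\gamma$ is an admissible curve $W$ with a probability density whose logarithm is $1$-Lipschitz. We write $\E_\gamma$ for its expectation and $\cL(\gamma)=|W|^{-1/2}$. By Lemma~\ref{image}(1), $T$ maps $\gamma$ to a convex combination of standard pairs carried by the components. This defines a Markov operator $\mathcal P$ on standard pairs. The measure $\mu$ is an average of uniform pairs on the segments $\psi=\mathrm{const}$, and $\cL$ is integrable for this average.

\begin{prop}\label{growth}
There exist $\theta<1$ and $C_1$, depending only on $r$, such that $\mathcal P^n\cL\le\theta^n\cL+C_1$ for all $n$.
\end{prop}

\begin{proof}
The probability of a component is at most $e^{|W|}|P'|/|W|$. Use \eqref{nonfull} for the components that are not full, and the Cauchy--Schwarz inequality for the full ones. This gives
\[
\mathcal P\cL(\gamma)\le e^{|W|}\left[e^{1/h}\Bigl(\int_W\frac{d\ell}{2r\cos\psi'}\Bigr)^{1/2}+Ch^{-1/2}\right]\cL(\gamma).
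\]
Along $W$ we have $dx=(1+O(\cos\psi))\,d\ell/\cos\psi$. By \eqref{A} and Lemma~\ref{mult}, there is $\eps_0>0$ such that the integral is at most $(1+b)/2$ if $\cos\psi\le\eps_0$ somewhere on $W$. Otherwise the integral is $O(|W|/\eps_0)$.

So there are $\delta_0>0$ and $\theta<1$ such that, for large $h$, $\mathcal P\cL\le\theta\cL$ when $|W|\le\delta_0$. When $|W|>\delta_0$ the right side is bounded. We conclude by iteration.
\end{proof}

\section{Limit theorems for the induced map}

\subsection{Loss of memory}\label{loss}

Let $\cB_m^n$ be the $\sigma$-algebra generated by the symbols at times $m,\dots,n$.

\begin{prop}\label{mixing}
There exists $\lambda<1$, depending on $r$ and $h$, such that
\[
|\mu(\Gamma\cap\Gamma')-\mu(\Gamma)\mu(\Gamma')|\le C_h\lambda^n
\]
for all $\Gamma\in\cB_{-\infty}^0$ and $\Gamma'\in\cB_n^\infty$. In particular, by Lemma~\ref{coding}, $T$ is ergodic.
\end{prop}

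We need two lemmas. Let $\beta=1/48$. For a bounded measurable function $v$ on $X$, put
\[
|v|_\parallel=\sup_W|W|^{-1/2}\Bigl|\int_Wv\Bigr|,\qquad
|v|_\perp=\sup_{W\ne\tilde W}d(W,\tilde W)^{-\beta}\Bigl|\int_Wv-\int_{\tilde W}v\Bigr|.
\]
In the second supremum the curves lie above the same interval, so $|\cdot|_\perp$ vanishes on constants. The first lemma is proved in the appendix.

\begin{lem}\label{perp}
Suppose that $v=v_s\circ T$ on the set of points with symbol $s$, where the $v_s$ are uniformly bounded. Then
\[
|v|_\perp\le\tfrac12\sup_s|v_s|_\perp+C_h\sup_s|v_s|_\parallel.
\]
\end{lem}

\begin{lem}\label{small}
Let $P_*=(-r/2,r/2)$ and $S,\eps>0$. There exist arbitrarily large $n_1$, and $p_0>0$, with the following property. For each pair with $\cL\le S$ one can select components at time $n_1$, of total probability at least $p_0$, which all extend above $P_*$. Any two selected curves, coming from any such pairs, are $\eps$-close above $P_*$.
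\end{lem}

\begin{proof}
By Proposition~\ref{growth}, after a time depending on $S$ we have $\cL\le4C_1$ with probability at least $1/2$. For such a curve, \eqref{nonfull} and \eqref{A} show that the next component is full, and contained in $\{\cos\psi\ge\delta\}$, with probability at least $1/2$. Here $\delta\le1/2$ depends only on $r$.

Consider a full curve in $\{\cos\psi\ge\delta\}$, and let $\delta'=r\delta/2$. Every $\psi'\in(-\frac\pi2,\frac\pi2)$ with $\cos\psi'\ge\delta$ and $|\psi'-g(0)|\le\delta'$ is the exit angle of a point of the curve with $|\ell|\le\delta'$, $k=1$ and $j=0$. By Lemma~\ref{image}(2), any interval of such angles of length $4/h$ contains the exit angles of a full component. This component has probability at least $c/h$. Since $h$ is large, we can therefore decrease $|g(0)|$ by $\delta'/2$ at each step, until $|g(0)|\le\delta'/2$.

From then on we select at each step the component with symbol $(1,0,0)$. It is full and contained in $\{|\psi|\le1/h\}$. After one such step, the preimages of the selected points lie above $P_*$. By Lemma~\ref{image}(3), each further step multiplies distances above $P_*$ by $O(1/h)$.
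\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixing}]
Let $v$ be a real function of finitely many symbols at nonnegative times, with $|v|\le1$. Lemma~\ref{perp} and induction on the number of symbols give $|v|_\perp\le C_h$. For $\varsigma\in(0,1]$ to be chosen, set $v_n=v\circ T^n$, $U_n=|v_n|_\perp$, and
\[
\Delta_n=\sup_{\gamma,\tilde\gamma}\frac{|\E_\gamma v_n-\E_{\tilde\gamma}v_n|}{2+\varsigma\cL(\gamma)+\varsigma\cL(\tilde\gamma)}\le1.
\]
The intervals with centres $\E_\gamma v_n$ and radii $\Delta_n(1+\varsigma\cL(\gamma))$ meet pairwise, so they have a common point $z_n$. Then $|v_n-z_n|_\parallel\le3\Delta_n$, and Lemma~\ref{perp} gives
\begin{equation}\label{U}
U_{n+1}\le U_n/2+C_2\Delta_n,
\end{equation}
with $C_2$ independent of $\varsigma$. Apply Lemma~\ref{small} with $S=8C_1$, with $\eps$ such that $16C_2\eps^\beta\le r$, and with $n_1$ such that $\theta^{n_1}\le1/2$.

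Take two pairs, and let $S'=\cL(\gamma)+\cL(\tilde\gamma)$. If $S'\ge S$, Proposition~\ref{growth} gives
\[
|\E_\gamma v_{n+n_1}-\E_{\tilde\gamma}v_{n+n_1}|\le(2+\tfrac34\varsigma S')\Delta_n\le\theta'(2+\varsigma S')\Delta_n,
\]
for some $\theta'=\theta'(\varsigma)<1$.

If $S'<S$, the densities of the selected components are bounded below. We can thus remove from each of the two image measures a part of mass $p_1=cp_0$, made of uniform pairs on $\eps$-close curves above $P_*$. The density left on a selected component has bounded variation. Slicing it by its level sets writes it as a superposition of uniform pairs on subcurves, with bounded integral of $\cL$. Hence each remainder is a superposition of standard pairs, of mass $1-p_1$, whose integral of $\cL$ is at most a constant $C_3$. With $\varsigma=\min(1,p_1/(2C_3))$ we get
\[
|\E_\gamma v_{n+n_1}-\E_{\tilde\gamma}v_{n+n_1}|\le p_1\eps^\beta U_n/r+(2-p_1)\Delta_n.
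\]

Altogether,
\[
\Delta_{n+n_1}\le\max\Bigl\{\theta'\Delta_n,\ (1-p_1/2)\Delta_n+\frac{p_1U_n}{16C_2}\Bigr\}.
\]
Choose $\lambda\in[3/4,1)$ with $\lambda^{n_1}\ge\max(\theta',1-p_1/4)$. With \eqref{U}, induction gives $\Delta_n\le C_4\lambda^n$ and $U_n\le4C_2C_4\lambda^n$, for some $C_4$ independent of $v$. Averaging over the pairs $\tilde\gamma$ that make up $\mu$, we obtain
\[
|\E_\gamma v_n-\mu(v)|\le C_h\lambda^n\cL(\gamma).
\]

Now let $\Gamma\in\cB_0^{N-1}$. Its image $T^N_*(\mu|_\Gamma)$ is a superposition of standard pairs. By Proposition~\ref{growth}, its integral of $\cL$ is bounded independently of $N$ and $\Gamma$. Integrating the last estimate proves the proposition for events depending on finitely many symbols. The general case follows by approximation.
\end{proof}

\subsection{An abstract limit theorem}

From now on $K$ and $K'$ run over $1,2,4,\dots$, and the values of $\theta,\lambda<1$ may be increased from line to line. Let $F=\sum_KF_K$ be a function on $X$. Write $G_M=\sum_{K\le M}F_K$ and $S_N=\sum_{n<N}(F-\mu(F))\circ T^n$.

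\begin{prop}\label{abstract}
Let $e(K)\ge0$, and let $L(M)\ge1$ be a nondecreasing concave function of $\log M$, for $M\ge1$. Assume that:
\begin{enumerate}
\item $|F_K|\le CK$, $\mu(F_K\ne0)\le CK^{-2}$, and $\|F_K-\E(F_K\mid\cB_{-n}^n)\|_1\le C\lambda^n$;
\item $|\Cov(G,G\circ T^n)|\le C\theta^{|n|}\sum_{K\in\mathcal K}e(K)$ whenever $G=\sum_{K\in\mathcal K}F_K$ is a finite sum;
\item $\sum_{K\le M}e(K)\le CL(M)$ and $e(K)\le CL(K)/\log2K$.
\end{enumerate}
Then $\max_{n\le N}|S_n|=o(\sqrt N\log^2N)$ in probability. If moreover $\Cov(G_M,G_M\circ T^n)/L(M)$ tends to a limit $c_n$ for each $n\in\Z$, then
\[
\frac{S_N}{\sqrt{NL(\sqrt N)}}\to\cN\Bigl(0,\sum_{n\in\Z}c_n\Bigr).
\]
\end{prop}

\begin{proof}
Let $M=\sqrt N/\log^5N$ and $M'=\sqrt N\log N$. By concavity, $L(M)\sim L(M')=O(\log N)$.

With probability $1-o(1)$, all $F_K\circ T^n$ with $K>M'$ and $n<N$ vanish. Their means add up to $O(N/M')=o(\sqrt N)$. So we may replace $F$ by $G_{M'}$. A sum of $n$ iterates of $G_{M'}$ has variance $O(n\log N)$. The Rademacher--Menshov inequality then bounds the second moment of the maximum by $CN\log^3N$, which proves the first claim.

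There are $O(\log\log N)$ scales $K$ in $(M,M']$. By (2) and (3), they contribute a variance $O(NL(M')\log\log N/\log N)$, which is negligible. It remains to treat $G_M$.

Let $J=\lceil\log^2N\rceil$. By (1), $G_M$ differs in $L^2$ from $\E(G_M\mid\cB_{-J}^J)$ by less than any power of $N^{-1}$, so we may use either function. Cut $[0,N)$ into blocks of length $J^2$ separated by gaps of length $3J$. By (2), the gaps and the last incomplete block contribute a variance $o(NL(M))$. By Proposition~\ref{mixing}, the characteristic function of the sum over the blocks differs by $O(N\lambda^J)$ from that of a sum of independent copies. Each centred block sum is bounded by $CJ^2M=o(\sqrt N)$. Its variance is $J^2L(M)(\sum c_n+o(1))$, by (2) and dominated convergence. Lindeberg's theorem concludes the proof.
\end{proof}

\section{Estimate of the correlations in the mushroom billiard}

Let $F=\int_0^\tau f\circ\Phi^s\,ds=F^H+F^S$, where the two terms are the integrals over the visits to the hat and to the stem. Set
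\[
F_K^H=F^H1_{\{K\le k<2K\}},\qquad F_K^S=F^S1_{\{K\le|m|+1<2K\}},\qquad F_K=F^H_K+F^S_K.
\]
In this section we do not assume that $f$ has zero mean.

\subsection{Preliminary estimates}

\begin{lem}\label{approx}
The functions $F_K$ satisfy assumption (1) of Proposition~\ref{abstract}.
\end{lem}

\begin{proof}
We have $|F^H|\le Ck$ and $|F^S|\le C(|m|+1)$. Since $|m|+1\asymp1/\cos\psi'$, the bound on the support follows from \eqref{tail} and the invariance of $\mu$.

The sets defining $F_K^H$ and $F_K^S$ belong to $\cB_0^0$, so it suffices to approximate $F^H$ and $F^S$. The set $\{k+|m|>M\}$ contributes $O(1/M)$ in $L^1$. Take two points $z,\tilde z$ outside it, with the same symbols at times $-n,\dots,n$. By Lemma~\ref{coding} and \eqref{A}, their unfolded trajectories consist of the same number of segments, whose endpoints and directions differ by at most $\eps=CM^33^{-n}$. Corresponding points are folded back in the same way, unless they are within $\eps$ of a folding line. Hence the values of $F^H$, and those of $F^S$, differ by at most $CM\eps^\kappa+Ct_\eps(z)$. Here $t_\eps(z)$ is the time that $z$ spends within $\eps$ of $\partial Q$ or of the neck before its return. We have $\int t_\eps\,d\mu=O(\eps)$, and it remains to take $M=3^{\kappa n/5}$.
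\end{proof}

\begin{lem}\label{long}
We have $F^S=2hI_0/\cos\psi'+O((|m|+1)^{1-\kappa})$. In the zone of a resonant or almost resonant fraction, if $k>q^2$, then
\[
F^H=2\cos\bigl(\tfrac{\pi p}{2q}\bigr)\,k\,I+O(k^{1-\kappa}),
\]
uniformly in the fraction. Here $I$ is $I^+_{p/q}$ or $I^-_{p/q}$, and depends only on the signs of $\ell$ and $\eta$. For each sign of $\eta$, the two signs of $\ell$ give the two values.
\end{lem}

\begin{proof}
The visit to the stem lasts $2h/\cos\psi'$. Its direction is within $O(1/(|m|+1))$ of the horizontal, and its height changes by the same order at each crossing. So $F^S$ is a Riemann sum for $I_0$, with the stated error.

Let $\hat f(\psi,\ell)$ be the integral of the unfolded $f$ along a chord. It is H\"older on $\{c\le|\ell|\le1-c\}$, because there the chords that meet the $x$-axis are uniformly transverse to it. For large $k$, this region contains all the chords that concern us.

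Take $\ell>0$ and $\eta>0$. The $i$-th chord has direction $\psi+i\pi\eta+i\pi(p-q)/q$. Over $2q$ consecutive chords, the last term runs through a whole number of periods, while $\psi+i\pi\eta$ moves by $2\pi q\eta=O(1/k)$. By Lemma~\ref{visits}, $\psi+i\pi\eta$ sweeps the interval \eqref{gap}, up to
\[
O\bigl(q+|w(\alpha)-w(p/q)|/|\eta|\bigr)
\]
steps missing or in excess. This number is $O(\sqrt{qk})=O(k^{3/4})$. Indeed, if $qw(\alpha)\ge1/2$, then $|w(\alpha)-w(p/q)|\le Cq|\eta|$, since $w^2$ is Lipschitz. Otherwise this difference is $O(|\eta|^{1/2})$, and $1/|\eta|\le2qk$. So $F^H$ is a Riemann sum, with error $O(k^{1-\kappa})$, for $k$ times the mean of $\hat f$ on the family. This mean is the chord length $2\cos\frac{\pi p}{2q}$ times $I^+_{p/q}$. For $\eta<0$ we get $I^-_{p/q}$.

The unfolded $f$ is invariant under $(\psi,\ell)\mapsto(\pi-\psi,-\ell)$. So changing the sign of $\ell$ shifts the swept interval by $\pi$. The translates of \eqref{gap} by multiples of $\pi/q$ are indexed by $\Z/2q\Z$, and the dynamics adds $p-q$ to the index. If $p-q$ is odd, they form one family and $I^+_{p/q}=I^-_{p/q}$. Otherwise $q$ is odd and there are two families, the even and the odd translates, which the shift exchanges.
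\end{proof}

\subsection{An upper bound on the correlations}

A \emph{stem event} of size $K$ is the set $\{|m|+1\ge K\}$, and its \emph{weight} is $e=1$. A \emph{hat event} of size $K$ is a set $\{k\ge K,\ \ell\in E\}$ with $E=-E$, and its weight is $e=K|E|$. We only consider events of bounded weight. The set $\{k\ge K\}$ is a hat event of weight $O(1)$, and its part in the zone of $p/q$ is one of weight $O(1/q)$. Every event has measure $O(e/K^2)$.

\begin{lem}\label{two}
Let $\Gamma,\Gamma'$ be events of sizes $K\ge K'$ and weights $e,e'$. For $n\ne0$,
\[
KK'\mu(\Gamma\cap T^{-n}\Gamma')\le Ce\,\theta^{|n|}\sqrt{e'K'/K}+CK^{-1/2}.
\]
For $n=0$ the same holds with $e'$ replaced by $1$.
\end{lem}

\begin{proof}
The case $n=0$ follows from $\mu(\Gamma)\le Ce/K^2$. Time reversal turns a negative $n$ into a nonnegative one, changing $|n|$ by at most one. It can produce $0$ only when $\Gamma'$ is a stem event, and then $e'=1$. So let $n\ge1$.

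We claim that $T_*(\mu|_\Gamma)$ is dominated by a superposition of standard pairs with mass $O(eK^{-2})$ and integral of $\cL$ at most $CeK^{-3/2}$. For a stem event, $T\Gamma\subset\{\cos\psi\le C/K\}$, and we use the segments $\psi=\mathrm{const}$.

For a hat event, fix $\ell\in E$. The exit angles with $k\ge K$ fill at most three intervals $J$, each of length at most $\pi/K$. The stem maps the Lebesgue measure on $J$ to standard pairs, all but two of them full. This is the computation of Lemma~\ref{image}, with $\Psi^{-1}$ replaced by a constant. Their integral of $\cL$ is at most
\[
C|J|^{1/2}+C\int_J(\cos\psi')^{-1/2}d\psi'\le CK^{-1/2}.
\]
Integrating over $E$ proves the claim.

The projection of $\Gamma'$ on the $\ell$-axis has measure $O(e'/K')$; for a stem event this follows from \eqref{A}. So every standard pair satisfies
\[
\E_\gamma1_{\Gamma'}\le C\min\Bigl(1,\frac{e'}{K'|W|}\Bigr)\le C\sqrt{e'/K'}\,\cL(\gamma).
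\]
Proposition~\ref{growth} now gives $\mu(\Gamma\cap T^{-n}\Gamma')\le Ce\sqrt{e'/K'}\,(\theta^nK^{-3/2}+K^{-2})$.
\end{proof}

When $a=0$, only one zone matters at each scale. For $K>36$ there is at most one almost resonant fraction with $q^2<K\le6q^+$. If it exists, write $q(K)$ for its denominator and set
\[
e_0(K)=\frac{(I^+_{p/q})^2+(I^-_{p/q})^2}{q},\qquad
F_K'=2\cos\bigl(\tfrac{\pi p}{2q}\bigr)\,k\,I\cdot1_{\{K\le k<2K,\ \text{zone of }p/q\}}.
\]
Otherwise, and for $K\le36$, set $e_0(K)=0$, $F_K'=0$ and $q(K)=\infty$. Note that $q(K)\to\infty$.

\begin{lem}\label{main}
If $a=0$, then $\|F_K-F_K'\|_2\le CK^{-\kappa}$.
\end{lem}

\begin{proof}
We may take $K$ large. We have $I_0=0$, and $I^\pm_{p/q}=0$ for every resonant fraction. Lemma~\ref{long} therefore handles $F^S_K$, the resonant zones with $q^2<K$, and the zone used to define $F'_K$. By \eqref{tail}, the zones with $q^2\ge K$ contribute $O(K^{-1/4})$.

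Consider any other zone, with $q^2<K$, that meets $\{k\ge K\}$. We cannot have $qw(p/q)\ge1$, since then $k\le Cq$. So $p/q>\rho$, and
\[
p/q-\rho\le|\eta|\le3/(qK)<1/(2q^2).
\]
For large $K$ this is impossible if $\rho$ is rational. If $\rho$ is irrational, Legendre's theorem shows that $p/q$ is a convergent. Then $p/q-\rho\ge1/(2qq^+)$ gives $K\le6q^+$, so this is the zone used to define $F_K'$.
\end{proof}

\begin{prop}\label{cov}
There exists $\eps>0$ such that, for $K'\le K$ and $n\in\Z$,
\begin{equation}\label{cov1}
|\Cov(F_K,F_{K'}\circ T^n)|\le C\theta^{|n|}(K'/K)^\eps.
\end{equation}
If $a=0$, then
\begin{equation}\label{cov2}
|\Cov(F_K,F_{K'}\circ T^n)|\le C\theta^{|n|}(K'/K)^\eps\Bigl(\delta_n(K)\sqrt{e_0(K)e_0(K')}+K^{-\eps}\Bigr),
\end{equation}
where $\delta_0=1$ and $\delta_n(K)=q(K)^{-1/2}$ for $n\ne0$.
\end{prop}

\begin{proof}
The product of the means is $O(1/K)$. By Lemma~\ref{two},
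\begin{equation}\label{abs}
\int|F_K|\,|F_{K'}|\circ T^n\,d\mu\le C\theta^{|n|}\sqrt{K'/K}+CK^{-1/2}.
\end{equation}

Suppose that $a=0$. By Lemma~\ref{main}, replacing $F_K,F_{K'}$ by $F'_K,F'_{K'}$ changes this integral by $O(K'^{-\kappa})$. This is $O(K^{-\kappa/2})$ if $K'\ge\sqrt K$. If $K'<\sqrt K$, the integral is $O(K^{-1/4})$ by \eqref{abs}. For $n\ne0$, apply Lemma~\ref{two} to $F'_K$ and $F'_{K'}$, with weights $O(1/q(K))$ and $O(1/q(K'))$. For $n=0$, the $F'_K$ have disjoint supports and $\|F'_K\|_2^2\le Ce_0(K)$. In all cases, the integral is at most
\[
C\theta^{|n|}\sqrt{K'/K}\;\delta_n(K)\sqrt{e_0(K)e_0(K')}+CK^{-\kappa/2}.
\]

It remains to gain a factor $\theta^{|n|}$ on the last terms of these two bounds. Approximate $F_K$ and $F_{K'}$ by functions of the symbols at times at most $|n|/3$ in modulus. Lemma~\ref{approx} and Proposition~\ref{mixing} bound the covariance by $CK^2\lambda^{|n|/3}$. We conclude by the inequality $\min(x+y,z)\le x+y^{1-s}z^s$, with $s>0$ small.
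\end{proof}

\subsection{Exact asymptotics}

\begin{lem}\label{hat}
For a fixed resonant fraction, the integral of $(F^H_K)^2$ over its zone tends to $2\bar\tau a_{p/q}\log2$ as $K\to\infty$. For an almost resonant fraction with $q^2<K\le q^+/8$,
\[
\int(F_K')^2\,d\mu=2\bar\tau a_{p/q}\log2+O(K^{-1/4}).
\]
\end{lem}

\begin{proof}
Let $\omega=1-qw(p/q)$. In both cases we check that, for large $K$, the admissible $\alpha$ with $q|\eta|$ between $\omega/(3K)$ and $2\omega/K$ satisfy \eqref{inzone}, and that their long visits have $k\sim\omega/(q|\eta|)$.

For a resonant fraction this is clear from \eqref{k}. Both signs of $\eta$ occur if $p/q<\rho$, and only $\eta<0$ if $p/q=\rho$.

For an almost resonant fraction, $\omega=1$ and $\eta<0$. Since $p/q-\rho\le1/(8qK)$, we have $w(\alpha)\asymp(qK)^{-1/2}$. This gives \eqref{inzone}, and the relative error on $k$ is $O(K^{-1/4})$. Other values of $\eta$ do not give $K\le k<2K$, by \eqref{k}.

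The long visits fill a $\psi$-interval of length $\pi q|\eta|$, and $d\ell=\frac\pi2\cos(\frac{\pi\alpha}2)\,d\alpha$. By Lemma~\ref{long}, each choice of the signs of $\ell$ and $\eta$ contributes
\[
\frac1{4r}\cdot\frac{\pi^2}2\cos\bigl(\tfrac{\pi p}{2q}\bigr)\cdot4\cos^2\bigl(\tfrac{\pi p}{2q}\bigr)I^2
\int_{\omega/(2qK)}^{\omega/(qK)}\frac{\omega^2\,d\eta}{q\eta}
=\frac{\pi^2\omega^2I^2\log2}{2rq}\cos^3\bigl(\tfrac{\pi p}{2q}\bigr),
\]
up to the stated errors. We add these contributions and use $\bar\tau=|\cM|/(4r)$.
\end{proof}

Let $G^H_M=\sum_{K\le M}F^H_K$ and $G^S_M=\sum_{K\le M}F^S_K$. The next lemma is the cluster effect of \cite{BG}.

\begin{lem}\label{stem}
For each $n\in\Z$, $\Cov(G_M^S,G_M^S\circ T^n)=(4h^2I_0^2b^{|n|}+o(1))\log M$.
\end{lem}

\begin{proof}
Let $n\ge0$. The error term for $F^S$ in Lemma~\ref{long} belongs to $L^2$, so it contributes $O(\sqrt{\log M})$. Recall that $\cos\psi'=\cos\psi\circ T$. By \eqref{A}, changing the truncations costs $O(1)$. It is thus enough to show that
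\[
\int_{\cos\psi\ge1/M}\E_{\gamma_\psi}\Bigl(\prod_{i<n}A\circ T^i\Bigr)\frac{d\psi}{2\cos\psi}\sim b^n\log M,
\]
where $\gamma_\psi$ is the uniform pair on the full segment with angle $\psi$.

We claim that the expectation is $b^n+o(1)$, uniformly over all full standard pairs, as $\cos\psi\to0$. On such a pair the density is uniform up to a factor $1+o(1)$, so $\E_\gamma A\to b$ by Lemma~\ref{mult}. The function $A$ is constant on each component up to a factor $1+o(1)$. Since $k$ is bounded, only $O(1)$ components are not full. Each of them has probability $O(\cos\psi)$, because $\phi'\ge h/\cos\psi'$. The claim follows by induction on $n$.
\end{proof}

Long visits to the hat do not cluster, unless $h$ is exceptional.

\begin{lem}\label{generic}
There is a countable set $\cH$, empty if no fraction is resonant, such that the following holds for $h\notin\cH$. Let $z$ stay in the zone of a resonant fraction, with $k(z)\to\infty$. Then $m(z)$ remains bounded, and so does the symbol of $T^nz$ for each fixed $n\ge1$.
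\end{lem}

\begin{proof}
By symmetry, take $\ell>0$. Suppose first that $p/q<\rho$. Along a subsequence, the exit point tends to $(\psi_0',\ell_0)$, where $\ell_0=\sin\frac{\pi p}{2q}$ and $\psi_0'=\pm\frac\pi2w(p/q)$. Note that $0<|\psi_0'|<\pi/2$, so $m(z)$ is bounded.

Given any sequence of symbols, formula \eqref{T} produces from this point further exit points $(\psi_i',\ell_i)$. They are analytic functions of $h$ on the open set where the preceding $|\ell_i|$ are less than $1$. We claim that $\ell_i$ is nowhere locally constant, for $i\ge1$.

The functions $\ell_i$ and $\zeta_i=\exp(\sqrt{-1}\,\psi_i')$ are algebraic in $h$. Continue them along a common path to $h=\infty$, and let $\deg$ denote the leading exponent of their Puiseux expansions. We have $\deg\zeta_0=0$, and $\deg\ell_1=1$ since $\sin\psi_0'\ne0$. Suppose that $|\deg\zeta_{i-1}|<\deg\ell_i$. The function $\exp(\sqrt{-1}\arcsin\ell_i)$ has degree $\pm\deg\ell_i$, so
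\[
|\deg\zeta_i|\ge2\deg\ell_i-|\deg\zeta_{i-1}|>\deg\ell_i.
\]
The formula for $u_m$ then gives $\deg\ell_{i+1}=1+|\deg\zeta_i|$. By induction all $\ell_i$ have positive degree, which proves the claim.

Let $\cH$ be the set of $h$ for which, for some resonant fraction and some sequence of symbols, some $\ell_i$ with $i\ge1$ equals $\pm r$ or has rational $\alpha$. It is countable. Near any other value of $\ell$ in $(-r,r)$ the symbol is bounded. Indeed, an irrational rotation hits an open window in bounded time, and $\cos\psi'\ge|\ell|$. Passing to subsequences with constant symbols, we obtain the lemma by induction on $n$.

Suppose now that $p/q=\rho$, and let $\delta=r-\ell\to0$. By Lemma~\ref{visits}, $\psi'=\frac\pi2w+O(\delta)$ is positive and of order $\sqrt\delta$. Hence $m=1$. Up to the symmetry, $Tz$ is a point at which $-\psi$ and $r-\ell$ are both positive and of order $\sqrt\delta$. At any such point the window has length of order $\delta^{1/4}$. So $k=q$, $\psi'=\psi+\pi q\eta$ with $\eta<0$, and $m=0$. The image is then a point of the same kind, and we may iterate.
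\end{proof}

\begin{prop}\label{limits}
Suppose that either $a>0$ and $h\notin\cH$, or $a=0$ and $V$ is unbounded. Then $\Cov(G_M,G_M\circ T^n)/V(M^2)$ has a limit $c_n$ for each $n$, and $\sum_{n\in\Z}c_n=\bar\tau$.
\end{prop}

\begin{proof}
Let $a>0$, so that $V(M^2)\sim2a\log M$. On a zone that is not resonant, $k$ is bounded. By Lemma~\ref{hat}, \eqref{tail} and dominated convergence,
\[
\Cov(G^H_M,G^H_M)=\Bigl(2\bar\tau\sum_{\text{resonant}}a_{p/q}+o(1)\Bigr)\log M.
\]
The terms of Lemma~\ref{stem} add up to $4h^2I_0^2\frac{1+b}{1-b}=2\bar\tau a_0$.

It remains to show that the other terms are $o(\log M)$. Each of them pairs a visit to the hat with a different visit. By time reversal we may assume that the visit to the hat comes first. By Lemma~\ref{two}, it is enough to show that
\[
K^2\mu(\{k\ge K\}\cap T^{-n}\Gamma')\to0
\]
when $n$ is fixed and the size of the later event $\Gamma'$ is a fixed multiple of $K$. The zones with $q\ge q_0$ contribute $O(1/q_0)$, by \eqref{tail}. In the finitely many other zones the intersection is empty for large $K$, by Lemma~\ref{generic}.

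Now let $a=0$. Since $e_0(K)\asymp a_{p/q}$ for the fraction attached to $K$, we have
\begin{equation}\label{e0}
\sum_{K\le M}e_0(K)\le C(1+V(M^2)),\qquad e_0(K)\log2K\le C(1+V(K^2)).
\end{equation}
As $q(K)\to\infty$, \eqref{cov2} gives $c_n=0$ for $n\ne0$. For $n=0$, Lemma~\ref{main} allows us to replace $G_M$ by $\sum_{K\le M}F'_K$, whose terms have disjoint supports. For each almost resonant fraction, Lemma~\ref{hat} covers all scales $K\le\min(M,6q^+)$ except $O(\log2q)$ of them. Since $\sum q^{-1}\log2q<\infty$,
\[
\sum_{K\le M}\int(F_K')^2d\mu=2\bar\tau\sum a_{p/q}\log\min(M,q^+)+O(1)=\bar\tau V(M^2)+O(1).
\]
Hence $c_0=\bar\tau$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The induced observable}

Assume that $\int f\,d\nu=0$, so that $\mu(F)=0$. The function $L(M)=1+V(M^2)$ is nondecreasing and concave in $\log M$. Assumption (1) of Proposition~\ref{abstract} is Lemma~\ref{approx}.

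If $a>0$, take $e(K)=1$. Assumption (2) follows from \eqref{cov1}, and (3) is clear. If $a=0$, take $e(K)=e_0(K)+K^{-\eps}$. Assumption (2) follows from \eqref{cov2} and the inequality $2\sqrt{xy}\le x+y$, and (3) follows from \eqref{e0}.

Under the hypotheses of Theorem~\ref{thm1}, Propositions~\ref{abstract} and~\ref{limits} give
\begin{equation}\label{clt1}
S_N/\sqrt{NV(N)}\to\cN(0,\bar\tau).
\end{equation}

Under those of Theorem~\ref{thm2}, we have $a=0$ and $\sum e(K)<\infty$. By Lemma~\ref{main}, $G_M$ converges to $F$ in $L^2$. So the limits $c_n$ exist, and for some $\sigma^2\ge0$,
\begin{equation}\label{clt2}
S_N/\sqrt N\to\cN(0,\bar\tau\sigma^2).
\end{equation}

\subsection{From the induced map to the flow}

The last step is a standard change of time, cf.\ \cite{MT}. A point of $\cM$ is written $\Phi^uz$ with $z\in X$ and $0\le u<\tau(z)$. Under $\nu$, the law of $z$ is $\tau\,d\mu/\bar\tau$. Eagleson's theorem \cite{Eag} states that, for an ergodic map, a limit law for Birkhoff sums with a normalization tending to infinity persists under an absolutely continuous change of the initial probability. So \eqref{clt1} and \eqref{clt2} hold for this law. Statements about convergence in probability persist as well.

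Let $N_t$ be the number of returns to $X$ up to time $t$. The difference between $\int_0^tf\circ\Phi^s\,ds$ and $S_{N_t}(z)$ is at most $\|f\|_\infty$ times the total duration of the excursions in progress at times $0$ and $t$. It is tight, because $\nu$ is invariant.

The return time $\tau$ is the function induced by $f=1$. By \eqref{cov1}, the first claim of Proposition~\ref{abstract} applies to it, with $e=1$ and $L(M)=1+\log M$. Hence $|N_t-t/\bar\tau|\le t^{2/3}$ with probability tending to one. The same claim for $F$, together with the invariance of $\mu$, shows that
\[
\max_{|N-t/\bar\tau|\le t^{2/3}}\bigl|S_N-S_{\lfloor t/\bar\tau\rfloor}\bigr|=o(\sqrt t)
\]
in probability. We may therefore replace $N_t$ by $\lfloor t/\bar\tau\rfloor$. Since $V(t/\bar\tau)\sim V(t)$ when $V$ is unbounded, \eqref{clt1} gives Theorem~\ref{thm1}, and \eqref{clt2} gives Theorem~\ref{thm2}.\qed

\appendix
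\section{Proof of Lemma~\ref{perp}}

We first show that few points of an admissible curve are close to a singularity.

\begin{lem}\label{near}
Let $W$ be admissible. Outside a subset of $W$ of length at most $C_h\eps^{1/12}$, the ball of radius $\eps$ around a point of $W$ lies in $X$, and the symbol is constant on it.
\end{lem}

\begin{proof}
We may take $\eps$ small. Let $K=\eps^{-1/12}$. Discard the points with $k>K$, with $|\ell|<1/K$, or with $|\ell|>r-1/K$. They have total length $O(1/K)$. At the remaining points, $\cos\psi'\ge1/K$.

On the ball, the functions $\psi+2i\arcsin\ell\pm\arcsin(\ell/r)$ for $0\le i\le K$, and the function $x'$, vary by at most $\eps'=C_hK^3\eps$. So the conclusion holds unless some $\Theta_i^\pm$ is within $\eps'$ of $\pi/2+\pi\Z$, or $x'$ is within $\eps'$ of $r+2r\Z$.

The first possibility involves $O(K^2)$ sets of the kind considered in Lemma~\ref{theta}. Their total length is at most $C_hK^3\eps^{1/3}$. For the second, there are $O(K^2)$ intervals $P_i$ with $k_i\le K$. On each of them $dx'/d\ell\ge1$, and at most $C_hK$ levels are relevant. This gives a length at most $C_hK^6\eps$. All three bounds are at most $C_h\eps^{1/12}$.
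\end{proof}

\begin{proof}[Proof of Lemma~\ref{perp}]
Let $B_\parallel=\sup_s|v_s|_\parallel$ and $B_\perp=\sup_s|v_s|_\perp$. Take two curves $W,\tilde W$ above $P$, at distance $d$. For a symbol $s$, let $Y_s$ be the set of values of $\phi$ at the points of $W$ with this symbol, and define $\tilde Y_s$ in the same way. These sets are finite unions of intervals, say of $n_s$ intervals in total. The map $\phi$ is increasing on the points with symbol $s$. Up to the sign in \eqref{T},
\[
\int_Wv=\sum_s\int_{Y_s}v_s\,\xi,\qquad\xi=1/\phi'\circ\phi^{-1},
\]
where $v_s$ is evaluated on the components. On each interval of $Y_s$, the supremum and the Lipschitz constant of $\xi$ are $O(\Lambda^{-1})$. We will use repeatedly the bound
\[
\Bigl|\int_Yv_s\,\xi\Bigr|\le(\sup|\xi|+\operatorname{Var}\xi)\sup_{Y'\subset Y}\Bigl|\int_{Y'}v_s\Bigr|
\]
for intervals $Y$ and $Y'$, which comes from integration by parts.

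\emph{Matched parts.} The set $Y_s\cap\tilde Y_s$ consists of at most $n_s$ intervals. Above each of them the two components are at distance $O(d/(hk))$, by Lemma~\ref{image}(3). Changing the curve while keeping $\xi$ thus costs at most
\[
C\Lambda^{-1}B_\perp(d/(hk))^\beta.
\]
To change $\xi$ into $\tilde\xi$, cut the interval into $O(k/d)$ pieces of length at most $d/k$. On each piece, the supremum and the variation of $\xi-\tilde\xi$ are $O(\Lambda^{-1}d/k)$. The cost is therefore at most $C\Lambda^{-1}B_\parallel(d/k)^{1/2}$. Summing by \eqref{count}, the matched parts contribute at most
\[
Ch^{-\beta}B_\perp d^\beta+CB_\parallel d^{1/2}.
\]

\emph{Unmatched parts.} Let $\mathcal U\subset P$ be the set of $\ell$ with $\phi(\ell)\notin\tilde Y_s$, where $s$ is the symbol of the point of $W$ above $\ell$. Suppose that $\ell$ is at distance more than $d$ from the ends of $P$, and that the conclusion of Lemma~\ref{near} holds at this point with $\eps=4d$. Then the arc of $\tilde W$ above $[\ell-d,\ell+d]$ has symbol $s$. Since $\tilde\Psi'\ge1$, we have $\tilde\Psi(\ell-d)\le\Psi(\ell)\le\tilde\Psi(\ell+d)$, and the same inequalities hold for $\tilde\phi$ and $\phi$. So $\ell\notin\mathcal U$. Therefore $|\mathcal U|\le C_hd^{1/12}$.

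The set $Y_s\setminus\tilde Y_s$ consists of at most $n_s$ intervals $Y$. Each contributes at most $CB_\parallel\Lambda^{-1}|Y|^{1/2}$, and its preimage has length comparable to $|Y|/\Lambda$. By the Cauchy--Schwarz inequality, used twice, and by \eqref{count}, the total is at most
\[
CB_\parallel\Bigl(\sum_sn_s\Lambda^{-1}k^{-1/4}\Bigr)^{1/2}\Bigl(\int_{\mathcal U}k^{1/4}\Bigr)^{1/2}
\le CB_\parallel|\mathcal U|^{1/4}\Bigl(\int_Wk^{1/2}\Bigr)^{1/4}.
\]
The last integral is bounded, since $\{k\ge K\}$ has length $O(1/K)$ in $W$. So the unmatched parts of $W$ contribute at most $C_hB_\parallel d^{1/48}$. The same holds for $\tilde W$.

Adding up, $|v|_\perp\le Ch^{-\beta}B_\perp+C_hB_\parallel$. This proves the lemma when $h$ is large enough in terms of $r$.
\end{proof}

\end{document}
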